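# Reduction of covers and Hasse–Witt invariants

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be a finite group whose order is divisible exactly once by an odd prime $p$. We study how the number of tame $G$-covers of a pointed curve in characteristic $p$ depends on the curve. We express the number of covers lost on a special curve through Hasse–Witt invariants of cyclic covers. The formula holds in any genus, under a nondegeneracy condition on the curve. For covers of the line with four branch points, and of elliptic curves with one, the condition always holds. In these cases we obtain the exceptional curves and the loss at each of them, with no assumption on the normalizer of a $p$-Sylow subgroup.

## Introduction

Let $(X;x_1,\dots,x_r)$ be a smooth pointed curve of genus $g$ over an algebraically closed field $k$ of characteristic $p>2$. Lift it to characteristic zero and consider the $G$-covers of the lift with given inertia classes, of order prime to $p$. Their number does not depend on the curve. The number of those with good reduction may, as soon as $p$ divides $|G|$. By [SGA1], it is the number $\mathcal N(X)$ of tame $G$-covers of $X$. We want to describe the function $X\mapsto\mathcal N(X)$.

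For $G=\mathbb Z/p$, this function is given by the Hasse–Witt invariant. If the $p$-Sylow subgroup is normal, one can still use the action of Frobenius on coherent cohomology, see [Na], [Bor]. For a simple group no such description is apparent. Tamagawa [Ta] shows that the tame fundamental group varies with the curve, but this does not say what happens for a given $G$.

Bouw and Wewers [BW] treat covers of $\mathbb P^1$ branched at $0,1,\infty,\lambda$, assuming that $p$ strictly divides $|G|$ and that the Sylow normalizer is dihedral. They find that covers are lost only at supersingular $\lambda$, and they determine the loss. They single out the exceptional values of $\lambda$ for other groups as a difficult problem. Bouw [Bo] studies the bad components of Hurwitz curves without the dihedral assumption, and attaches Hasse invariants to them. Numbers of covers for particular ramification types are computed in [BO] and [BZ].

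### Results

Let $G$ be any finite group such that $p$ strictly divides $|G|$. Let $P$ be a $p$-Sylow subgroup and put $n=[N_G(P):C_G(P)]$. We write $\mathcal N^{\rm gen}$ for the value of $\mathcal N$ on a general curve.

We state the case of four branch points first. A *type* is a tuple $A=(A_1,\dots,A_4;A_5,\dots,A_m)$, with $m\ge4$, such that

$$A_b\in\tfrac1n\mathbb Z,\qquad 0<A_b<1,\qquad \sum_b A_b=2.$$

We disregard the order of $A_5,\dots,A_m$. Put $e_b=(p-1)A_b$, and let $\Phi_A(\lambda,z_5,\dots,z_m)$ be the coefficient of $x^{p-1}$ in

$$x^{e_1}(x-1)^{e_2}(x-\lambda)^{e_4}\prod_{b\ge5}(x-z_b)^{e_b}.$$

Let $s_A(\lambda)$ be the number of solutions of

$$\Phi_A=\frac{\partial\Phi_A}{\partial z_5}=\dots=\frac{\partial\Phi_A}{\partial z_m}=0$$

in distinct elements $z_b\in k-\{0,1,\lambda\}$, up to permutations preserving the $A_b$. For $m=4$ this means $s_A(\lambda)=1$ if $\Phi_A(\lambda)=0$, and $s_A(\lambda)=0$ otherwise.

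**Theorem A.** *For every $\lambda\in k-\{0,1\}$ we have*

$$\mathcal N(\lambda)=\mathcal N^{\rm gen}-(p-1)\sum_A s_A(\lambda)\,w_A .$$

*The weights $w_A\ge0$ do not depend on $\lambda$. They count covers of $\mathbb G_m$ with small conductor at infinity (Section 4.1).*

The numbers $s_A(\lambda)$ do not involve $G$. For $n=2$ there is a single type, and $\Phi_A$ is the Deuring polynomial. This is the situation of [BW]. For larger $n$, the supersingular values are replaced by the $\lambda$ for which one of the hypersurfaces $\Phi_A(\lambda,\cdot)=0$ has a singular point. We also show that the Hurwitz curve in characteristic $p$ is tamely ramified above all exceptional values.

Theorem A is a special case of a formula in arbitrary genus (Theorem 3.1.1):

$$\mathcal N(X)=\mathcal N^{\rm gen}-\sum_\omega\frac{p^{d(\omega)}-p^{\gamma(\omega)}}{p^{\delta(\omega)}}\;w(\omega).$$

Here $\omega$ runs over certain exact differentials on cyclic covers of $X$. The number $\gamma(\omega)$ is a generalized Hasse–Witt invariant of the cyclic cover, $d(\omega)$ is its largest possible value, and $\delta(\omega)\in\{0,1\}$.

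This falls short of a solution for all curves and all groups. If $3g-3+r>1$, we prove equality only when all the $\omega$ are *simple*, and an inequality otherwise. The formula takes $\mathcal N^{\rm gen}$ and the weights as input. We do not treat groups whose order is divisible by $p^2$.

The proof uses Raynaud's auxiliary cover [Ra] and deformation data as in Wewers [We], in the equal characteristic form studied by Maugeais [Ma] and Saïdi [Sa]. Proposition 2.2.1 is an analog of Wewers' structure theorem for three point covers. The new step is Proposition 3.2.1. An auxiliary cover has extra branch points, whose position is not known in advance. We show that these points can be fixed beforehand, for all covers degenerating to a given $\omega$. The count then becomes a problem of semilinear algebra.

### Notation

We assume $3g-3+r>0$. We fix conjugacy classes $C_1,\dots,C_r$ of $G$, of order prime to $p$, and a compatible system of roots of unity. Covers need not be connected. The *mass* of a collection of covers is the sum of $1/|\mathrm{Aut}|$ over its isomorphism classes. Precisely, $\mathcal N(X)$ is the mass of the tame $G$-covers with inertia class $C_i$ at $x_i$, étale elsewhere. Connected covers can be extracted by inclusion–exclusion over subgroups.

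We write $\Delta=N_G(P)=P\rtimes H$ and identify $P$ with $\mathbb F_p$. The order of $H$ is prime to $p$, and $H$ acts on $P$ through $\mu_n\subset\mathbb F_p^\times$. For an $H$-torsor $E$, we denote by $P_E$ the twist of $P$ by $E$. The fractional part of a number $\sigma$ is $\langle\sigma\rangle$.

## 1. Exact deformation data

In this section we introduce the differentials that index our formula. The group $G$ enters only through $n$.

### 1.1 Definition and first properties

Let $q$ be a nonzero rational section of $\Omega_X^{\otimes n}$. Let $Z\to X$ be the $\mu_n$-cover, possibly disconnected, on which $q$ has an $n$th root $\omega$. For $y\in X$ put $\sigma_y=1+\mathrm{ord}_y(q)/n$. In a local coordinate $s$ at $y$, the form $\omega$ is a unit times $s^{\sigma_y}ds/s$. We have

$$\sum_y(\sigma_y-1)=2g-2.\tag{1}$$

**Definition 1.1.1.** An *exact deformation datum* on $X$ is such a form $\omega$, up to a constant factor, satisfying the following conditions.

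- (a) We have $\sigma_y>0$ at the points $x_i$, and $\sigma_y\ge1$ elsewhere.
- (b) The form $\omega$ is the differential of a rational function on $Z$.

A point $y\ne x_1,\dots,x_r$ with $\sigma_y>1$ is called *new*. We write $B$ for the set consisting of the $x_i$ and the new points. By (b), the numerator of each $\sigma_y$ is prime to $p$.

Let $L$ be the eigensheaf of functions on $Z$ which transform like $\omega$. It is a line bundle on $X$, with completed stalk $s^{\langle\sigma_y\rangle}k[[s]]$ at $y$. Since $n$ divides $p-1$, the $p$th power map $F$ acts on $L$. Over $X-B$, the kernel of $F-1$ is an $\mathbb F_p$-local system $\mathcal L$ of rank one. Put

$$\delta(\omega)=h^0(L),\qquad d(\omega)=h^1(L)=g-1+\sum_y\langle\sigma_y\rangle+\delta(\omega).$$

Thus $\delta=1$ if $\mathcal L$ is trivial, and $\delta=0$ otherwise. Let $\gamma(\omega)$ be the rank of a high power of $F$ on $H^1(X,L)$.

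Suppose that the class of a cocycle $(g_{ij})$ is killed by $F$. Then $g_{ij}^p=\varphi_i-\varphi_j$, and the $d\varphi_i$ glue. This gives the usual semilinear bijection between the kernel of $F$ on $H^1(X,L)$ and the space of regular exact forms on $Z$ which transform like $\omega$. That space contains $\omega$, so $\gamma<d$.

**Definition 1.1.2.** The datum $\omega$ is *simple* if $\sigma_b\le1$ at the $x_i$, $\sigma_b\le2$ at the new points, and the kernel of $F$ on $H^1(X,L)$ has dimension one.

**Lemma 1.1.3.** *If $3g-3+r=1$, every exact deformation datum is simple, with $d=1$ and $\gamma=0$. If moreover $g=0$, then no $\sigma_b$ with $b\in B$ is an integer.*

*Proof.* Put $A_b=\sigma_b$ at the $x_i$, and $A_b=\sigma_b-1$ at the new points. These numbers are positive, and their sum is $2g-2+r$ by (1). If $\delta=0$, then

$$1\le d=g-1+\sum\langle A_b\rangle\le3g-3+r=1.$$

Hence $d=1$ and all $A_b<1$. If $\delta=1$, then $\omega$ is a regular form on $X$. So $g=1$, $d=1$ and all $\sigma_y=1$. ∎

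### 1.2 Deformations

A deformation of the pointed curve $(X,B)$ induces unique deformations of $Z$ and $L$. The module $H^1(L)$ stays free of rank $d$. We denote by $\Phi$ the determinant of the matrix of $F$ on it.

**Lemma 1.2.1.** *Let $\omega$ be simple. There is a nonzero $\kappa_\omega\in H^0(X,\Omega^{\otimes2}(\sum x_i))$ such that the derivative of $\Phi$ in the direction $\theta\in H^1(X,T_X(-B))$ is $\langle\theta,\kappa_\omega\rangle$.*

*Proof.* Cover $X$ by two affine open sets. Represent a generator of $\ker F$ by a section $f$ on their intersection, with $f^p=\varphi_1-\varphi_2$ and $d\varphi_i=\omega$. Represent $\theta$ by a vector field on the intersection, and lift it to $Z$.

The deformation of $L$ over $k[\epsilon]$ is glued by $1+\epsilon\theta$. In its cohomology, $f^p$ has the class $\epsilon\,\theta(\varphi_2)=\epsilon\,\theta\cup\omega$. Let $\omega'\in H^0(X,L^{-1}\otimes\Omega)$ span the annihilator of the image of $F$. As $F$ has corank one, the derivative of $\Phi$ is a fixed nonzero multiple of $\langle\theta,\omega\omega'\rangle$.

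As a section of $L\otimes\Omega(B)$, the form $\omega$ vanishes at the new points. Hence $\omega\omega'$ has no pole there. ∎

**Lemma 1.2.2.** *Let $\omega$ be simple. Let $\Lambda$ be an Artinian local $k$-algebra with residue field $k$, and $I$ an ideal with $I^2=0$. On $X\times\operatorname{Spec}\Lambda$, move each new point $b$ to the point with local coordinate $s=\xi_b\in I$, and put $s_b=s-\xi_b$. Let $\eta$ be a section of the deformed sheaf $L\otimes\Omega(B)$ which is locally exact on $X-B$. Suppose that at each new point*

$$\eta=s_b^{\sigma_b-2}(a_b+a_b's_b+\cdots)\,ds,\qquad a_b\in I.$$

*Then $a_b=(\sigma_b-1)\,a'_b\,\xi_b$.*

*Proof.* Over $X-B$, the deformed cover is étale and hence constant. Expand $\eta$ in a $k$-basis of $\Lambda$. The coefficients are exact forms on $Z$. Since $I^2=0$, we have

$$\eta=\big(a_b-(\sigma_b-1)a_b'\xi_b\big)\,s^{\sigma_b-2}ds+(\text{higher powers of }s)\,ds$$

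at a new point. As $\sigma_b>1$, the coefficients are regular there. Above the $x_i$ they have at most simple poles, so they are regular by exactness. Since $\omega$ is simple, they are multiples of $\omega$. Therefore the first term vanishes. ∎

**Corollary 1.2.3.** *There are only finitely many simple data on $X$.*

*Proof.* They form a constructible set. If it were infinite, there would be a nonconstant family over $k[[t]]$ with constant invariants $\sigma_b$. It is locally exact, since the Cartier operator kills it. As $q$ is determined up to a constant by its divisor, the ideal $I=(\xi_b)$ is nonzero. Lemma 1.2.2, with $\Lambda=k[[t]]/I^2$ and $a_b=0$, gives $I\subset I^2$. This is impossible. ∎

## 2. Semistable reduction

Let $\mathcal X$ be a deformation of $(X;x_i)$ over $R=k[[t]]$. Let $K$ be an algebraic closure of $k((t))$, with absolute value $|\cdot|$. We replace $R$ by a finite extension whenever necessary.

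By [SGA1], the covers of $X_K$ with good reduction are equivalent to the covers of $X$. So $\mathcal N(X_K)-\mathcal N(X)$ is the mass of the covers of $X_K$ with bad reduction. In this section we describe these covers.

### 2.1 The special fiber

Let $Y\to X_K$ be a cover with bad reduction. Mark all points of $Y$ above the $x_i$, take the stably marked model, and divide by $G$. We obtain a finite map of special fibers $\bar f:\bar Y\to\bar X$, and $G$ acts without inversions ([BW], §1.1 and §2.1).

The curve $\bar X$ consists of $X$ with trees of lines attached. The ends of these trees are the *tails*. A tail is *primitive* if some $x_i$ specializes to it, and *new* otherwise.

The next proposition is known in mixed characteristic ([Ra]; [We], §1), and its local ingredients are known in equal characteristic ([Ma], [Sa]). We recall the arguments.

**Proposition 2.1.1.**

1. *The map $\bar f$ is separable exactly over the tails, and each $x_i$ specializes to a tail. Over a tail, $\bar f$ is wildly ramified at the node, tame of class $C_i$ at $x_i$, and étale elsewhere. The upper ramification jump at the node is $>1$ for a new tail.*
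2. *Along the union of the other components, the cover is canonically induced from a $\Delta$-cover with inertia group $P$.*
3. *At the generic point of such a component $W$, the $P$-torsor has an equation $w^p-w=\varphi/\pi^p$, where $|\pi|<1$ and $\bar\varphi$ is not a $p$th power. The form $\omega_W=d\bar\varphi$ lives on a $\mu_n$-cover of $W$, and is well defined up to a constant. Its invariant $\sigma$ is $1$ at smooth points of $\bar X$, and is the upper jump at the node of a tail. At any other node, the invariants on the two branches have sum zero.*

*Proof.* The inertia group of a component of $\bar Y$ is a $p$-group, so its order is $1$ or $p$.

Suppose that $\bar f$ is separable over $W$. Each residue disc of $W$ pointing away from $X$ contains at most one $x_i$. By purity and Abhyankar's lemma, the cover of this disc is étale or of Kummer type. Hence no further component lies in it. As the reduction is bad, $W$ is a tail.

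The marked points of $Y$ have distinct specializations, and their stabilizers have order prime to $p$. So the $x_i$ specialize to components over which $\bar f$ is separable. Suppose that $\bar f$ is inseparable over a tail. Its separable part has order prime to $p$ and is branched at most at one point, so it is trivial. This contradicts stability.

Let $G_j$ be the decomposition group of a component above a new tail, $I_j$ the inertia group at the node, and $\sigma$ the upper jump. The genus $g_j$ of this component satisfies

$$2g_j-2=|G_j|\big(\sigma(1-1/p)-1-1/|I_j|\big).$$

If $\sigma\le1$, then $|G_j|=p$ and $g_j=0$, which again contradicts stability. This proves (1).

The stabilizer of a node has a normal $p$-Sylow subgroup. Hence adjacent inseparable components have the same inertia group. The components with inertia group $P$ give the $\Delta$-cover in (2).

For (3), let $\tau$ be the generator $1\in P$. On a component above $W$, the operator $(\tau-1)/\pi$ reduces to the derivation $\partial/\partial z$, where $z=\pi w$ and $z^p=\bar\varphi$. So the orders of $\omega_W$ can be read off from $\tau-1$.

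The element $\tau$ has no fixed points on the generic fiber. At a smooth point with coordinate $v$, the function $\tau v-v$ is therefore a constant times a unit. At a node $vv'=\text{const}$, the function $\tau v/v-1$ is a constant times a unit times $v^h$, for some integer $h$. The two branches thus have the exponents $h$ and $-h$. On a separable branch, the exponent is the lower jump. Dividing by the tame ramification index gives the assertions. ∎

Apply (1) of Section 1.1 to the lines of $\bar X$, starting from the tails. For a point $y$ on a component which is not a tail, pointing away from $X$, we get

$$\sigma_y-1=\sum_j(\sigma_j-1).\tag{2}$$

Here $j$ runs over the tails beyond $y$, and $\sigma_j$ is the upper jump. In particular, $\omega_X$ is an exact deformation datum. We call it the *datum of $Y$*. The trees are attached exactly at the points of $B$.

### 2.2 Simple reduction

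**Proposition 2.2.1.** *Suppose that the datum of $Y$ is simple. Then $\bar X$ consists of $X$ and one tail at each $b\in B$, with upper jump $\sigma_b$.*

*Proof.* Let $W\ne X$ be a component which is not a tail. Choose a coordinate $s$ with the inward node at $\infty$ and the outward nodes at $s_1,\dots,s_m$. If $m=1$, the components above $W$ are lines with two nodes, contradicting stability. So $m\ge2$, and

$$\omega_W=\prod_j(s-s_j)^{\sigma_j-1}ds.$$

Put $\iota_j=1$ if some $x_i$ lies beyond $s_j$, and $\iota_j=0$ otherwise. At most one $\iota_j$ is nonzero. Put $A_j=\sigma_j-1+\iota_j$. By (2) and simplicity, $A_j>0$ and $\sum A_j\le1$. The integers $\ell_j=p-(p-1)A_j-\iota_j$ therefore satisfy

$$0\le \ell_j\le p-1,\qquad \ell:=\sum\ell_j\ge p(m-1).$$

The form $\prod(s-s_j)^{\ell_j}ds$ is the product of $\omega_W$ and the $p$th power of $\prod(s-s_j)^{1-A_j}$. Hence it is exact, and equals $dQ$ for a polynomial $Q$ of degree $\ell+1$.

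Subtracting the $p$th power of a polynomial of degree $\le m-1$, we arrange that $Q(s_j)=0$ for all $j$. This does not change the degree. Now $Q$ vanishes to order at least $\ell_j+1$ at $s_j$. So $\ell+m\le\ell+1$, a contradiction. ∎

### 2.3 The auxiliary cover

For each $b\in B$, choose a closed disc $D_b$ in the residue class of $b$ and a point $y_b\in D_b$, with $y_b=x_i$ if $b=x_i$. The discs define a model $\mathcal X'$ with one tail at each $b$. Give this tail a coordinate $s$ with $y_b$ at $0$ and the node at $\infty$.

Let $\Gamma$ be a finite group. Let $\hat V$ be a normal $\Gamma$-cover of the formal completion of $\mathcal X'$ along $X$. Assume that it is étale on the generic fiber and on the branch of each tail at its node. It then defines $\Gamma$-torsors $\hat V_b$ over $k((1/s))$. We use the following form of formal patching ([HS]; [Ra], §3.2).

**Lemma 2.3.1.** *Consider the extensions of $\hat V$ to $\Gamma$-covers of $\mathcal X'$ which, on the smooth part of each tail, are tame along $y_b$ and étale elsewhere. They correspond bijectively to the families $(Y_b,\iota_b)_{b\in B}$, where $Y_b$ is a $\Gamma$-torsor on $\mathbb G_m$, tame at $0$, and $\iota_b$ is an isomorphism of its restriction to $k((1/s))$ with $\hat V_b$.*

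For $\Gamma=\Delta$ there is exactly one such family, by the Katz–Gabber theorem [Ka].

Let $Y$ be as in Proposition 2.2.1, and let the $D_b$ be the discs given by its tails. The $\Delta$-cover of Proposition 2.1.1 (2) then extends uniquely to a tame $\Delta$-cover of $X_K$, unramified outside the $y_b$. This is the *auxiliary cover* of $Y$. It depends on the choice of the points $y_b$.

## 3. A Hasse–Witt formula

### 3.1 Statement of the main result

For $\tau\in H$, let $E_\tau$ be the tame $H$-torsor on $\mathbb G_m$ with monodromy $\tau$ at $0$. The sections of $P_{E_\tau}\otimes\mathcal O$ form the module $s^{a(\tau)}k[s,1/s]$, for a unique $a(\tau)\in\frac1n\mathbb Z/\mathbb Z$. Let $\sigma>0$ be congruent to $a(\tau)$, with numerator prime to $p$. The equation

$$w^p-w=s^\sigma$$

defines a $\Delta$-torsor $V(\tau,\sigma)$ on $\mathbb G_m$, lifting $E_\tau$.

For a conjugacy class $C$ of $G$, the *tail number* $T(\tau,\sigma;C)$ is the number of isomorphism classes of pairs $(Y,\iota)$ of the following kind.

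- $Y$ is a $G$-torsor on $\mathbb G_m$, tame of class $C$ at $0$.
- $\iota$ is an isomorphism of $Y$ with $\mathrm{Ind}_\Delta^G V(\tau,\sigma)$ over $k((1/s))$.

Such a pair has no nontrivial automorphisms. The number is finite, since all these $Y$ become tame over $V(\tau,\sigma)$.

Let $\omega$ be simple. Put $C_b=C_i$ for $b=x_i$, and $C_b=\{1\}$ for $b$ new. We define

$$w(\omega)=\sum_E\frac1{|\mathrm{Aut}\,E|}\prod_{b\in B}T(\tau_b,\sigma_b;C_b).$$

The sum runs over the $H$-torsors $E$ on $X-B$ with $P_E\cong\mathcal L$, and $\tau_b$ is the monodromy of $E$ at $b$. Since $|H|$ is prime to $p$, these torsors are described by tuples of elements of $H$, as in characteristic zero.

**Theorem 3.1.1.** *For every smooth pointed curve $X$ over $k$,*

$$\mathcal N(X)\;\le\;\mathcal N^{\rm gen}-\sum_{\omega\ \rm simple}\frac{p^{d(\omega)}-p^{\gamma(\omega)}}{p^{\delta(\omega)}}\;w(\omega).$$

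*Equality holds if all exact deformation data on $X$ are simple. In particular, it holds for every curve of type $(g,r)=(0,4)$ or $(1,1)$.*

For the proof, we take for $\mathcal X$ a general line in the formal deformation space of $(X;x_i)$. Then $\mathcal N(X_K)=\mathcal N^{\rm gen}$. By Corollary 1.2.3, we may also assume that the Kodaira–Spencer class of $\mathcal X$ pairs nontrivially with $\kappa_\omega$ for every simple $\omega$.

Fix a simple datum $\omega$. By Section 2.1, it suffices to show that the covers of $X_K$ with datum $\omega$ have mass $(p^d-p^\gamma)p^{-\delta}w(\omega)$.

### 3.2 Metacyclic covers

For each new point $b$, fix a section $y_b^0\in\mathcal X(k[[t]])$ through $b$ and a local coordinate $s$ vanishing on it. Let $y_b$ be any lift of $b$ over a finite extension, and put $\xi_b=s(y_b)$. For $b=x_i$ we put $y_b=y_b^0=x_i$.

Let $L_y$ be the deformation of $L$ given by the $y_b$, and put $M=H^1(\mathcal X,L_y)$. By Lemma 1.2.1 and the choice of $\mathcal X$,

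$$\Phi\equiv\kappa t\pmod{(t,\xi)^2},\qquad\kappa\in k^\times.\tag{3}$$

Let $E$ be an $H$-torsor on $X_K-\{y_b\}$ such that $P_E$ lifts $\mathcal L$. By Artin–Schreier theory, the tame $\Delta$-torsors lifting $E$ are classified by the $\alpha\in M\otimes K$ with $F\alpha=\alpha$. Such a torsor has good reduction if $\alpha$ is integral.

Suppose that $\alpha$ is not integral. Write $\alpha=\alpha_0/\pi$ with $\alpha_0\in M$ primitive, and put $u=\pi^{p-1}$. Then $F\alpha_0=u\alpha_0$. For a cocycle $(g_{ij})$ representing $\alpha_0$ we have

$$g_{ij}^p-u\,g_{ij}=\varphi_i-\varphi_j,\tag{4}$$

and the torsor has the local equations $w^p-w=\varphi_i/\pi^p$.

The reduction of $\alpha_0$ spans $\ker F$. So $d\bar\varphi_i$ is a nonzero multiple of $\omega$. Up to an additive constant, which does not affect the torsor over $K$, we therefore have the expansions

$$\varphi=s^{\sigma_b}\cdot(\text{unit})\quad\text{at }b=x_i,\qquad\quad \varphi=s_b^{\sigma_b-1}(c_b+c_b's_b+\cdots)\quad\text{at new }b.\tag{5}$$

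Here $s_b=s-\xi_b$, $|c_b|<1$ and $|c_b'|=1$.

Put $\rho_b=|\pi|^{p/\sigma_b}$. At a new point we have $p/(p-1)\le\sigma_b\le2$. The first inequality is strict, since the numerator of $\sigma_b$ is prime to $p$. Hence

$$\rho_b^2<|u|<\rho_b\qquad(b\text{ new}).\tag{6}$$

**Proposition 3.2.1.**

1. *If $y_b=y_b^0$ for all $b$, then $|c_b|<\rho_b$ for all new $b$.*
2. *If $|c_b|\le\rho_b$ for all new $b$, then $|\xi_b|\le\rho_b$ for all new $b$.*

*Proof.* Let $I\subset R$ be the ideal generated by $t$, $u$ and all $\xi_b$ and $c_b$. Put $J=(u)+I^2$.

The matrix of $F$ kills a primitive vector modulo $u$. So $u$ divides $\Phi$, and (3) gives $t\in J$. Over $\Lambda=R/J$, the curve $\mathcal X$ is therefore constant.

By (4), the forms $d\varphi_i$ glue over $\Lambda$. We apply Lemma 1.2.2 to the resulting form, with $a_b=(\sigma_b-1)c_b$ and $a_b'=\sigma_bc_b'$. Since $\sigma_b-1$ is invertible in $k$, we obtain

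$$t\equiv0,\qquad c_b\equiv\sigma_b\,c'_b\,\xi_b\pmod J.\tag{7}$$

Note that $\sigma_bc_b'$ is a unit.

If all $\xi_b=0$, then (7) gives $I=J$. By Nakayama's lemma, $I=(u)$. Hence $|c_b|\le|u|<\rho_b$, which is (1).

In general, (7) and Nakayama's lemma show that $I$ is generated by $u$ and the $c_b$. Under the hypothesis of (2), inequality (6) then gives $I^2\subset(u)$. Now (7) yields $|\xi_b|\le\max(|c_b|,|u|)\le\rho_b$. ∎

### 3.3 Proof of Theorem 3.1.1

Let $\mathcal G$ be the groupoid of $G$-covers of $X_K$, with classes $C_i$, which have bad reduction and datum $\omega$. Let $\mathcal A$ be the groupoid of tame $\Delta$-torsors on $X_K-\{y_b^0\}$ such that $P_E$ lifts $\mathcal L$ and $\alpha$ is not integral.

*Step 1: the tails contain the points $y_b^0$.* Let $Y\in\mathcal G$. Let $D_b$ be the disc given by its tail at a new point $b$, and $\rho$ its radius. Choose arbitrary points $y_b\in D_b$ and form the auxiliary cover. Its class is not integral, so Section 3.2 applies.

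The exponents $\sigma_b-1$ and $\sigma_b$ in (5) are nonzero in $k$. On $D_b$, the later terms are smaller than the second one. The reduction over $D_b$ is separable, so $|c_b|\rho^{\sigma_b-1}$ and $\rho^{\sigma_b}$ are at most $|\pi|^p$. The upper jump is $\sigma_b$ by Proposition 2.2.1, so $\rho^{\sigma_b}=|\pi|^p$.

Thus $\rho=\rho_b$ and $|c_b|\le\rho_b$. By Proposition 3.2.1 (2), $y_b^0\in D_b$. We may therefore form the auxiliary cover of every $Y\in\mathcal G$ with the points $y_b^0$. This defines a functor $\mathcal G\to\mathcal A$.

*Step 2: the fibers of this functor.* Let $V\in\mathcal A$, with monodromy $\tau_b\in H$ at $y_b^0$. For $b\in B$, let $D_b$ be the disc of radius $\rho_b$ around $y_b^0$. By (5) and Proposition 3.2.1 (1), the function $\varphi/\pi^p$ reduces to $s^{\sigma_b}$, for a suitable coordinate $s$ on $D_b$. So the reduction of $V$ over $D_b$ is $V(\tau_b,\sigma_b)$.

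Apply Lemma 2.3.1 to the completion of $\mathrm{Ind}_\Delta^GV$ along $X$. There are exactly

$$\prod_{b\in B}T(\tau_b,\sigma_b;C_b)\tag{8}$$

extensions $Y$ with class $C_b$ at $y_b^0$. Each of them lies in $\mathcal G$.

By Step 1, the tail of such a $Y$ at $b$ is a disc around $y_b^0$. Over this disc and over $D_b$, the reduction of $Y$ is separable and wildly ramified at infinity. If one of the two discs were strictly smaller, the cover over it would be tame, by purity and Abhyankar's lemma. So the discs agree, and the auxiliary cover of $Y$ is $V$.

Conversely, suppose that $Y\in\mathcal G$ has auxiliary cover $V$. The same comparison of discs, applied to $V$, shows that the tails of $Y$ are the $D_b$. Hence the fiber over $V$ is a set with (8) elements.

*Step 3: the count.* Fix the $H$-torsor $E$. By (3) with $\xi=0$, the map $F$ is bijective on $M\otimes K$. So $F\alpha=\alpha$ has $p^d$ solutions. This equation is étale, so its integral solutions correspond to the $p^\gamma$ solutions on the special fiber. Each lift of $E$ has $p^\delta$ automorphisms over $E$.

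The objects of $\mathcal A$ over $E$ therefore have mass $(p^d-p^\gamma)/p^\delta$. Since $|H|$ is prime to $p$, the torsors $E$ correspond to those on $X-B$. Multiplying by (8) and summing over $E$, we find that $\mathcal G$ has mass $(p^d-p^\gamma)p^{-\delta}w(\omega)$. The last assertion of the theorem follows from Lemma 1.1.3. ∎

## 4. Applications to good reduction

### 4.1 Covers with four branch points

Let $X=(\mathbb P^1;0,1,\infty,\lambda)$. By Lemma 1.1.3, every exact deformation datum has a type $A$, with $\sigma_b=A_b$ for $b\le4$ and $\sigma_b=1+A_b$ for $b\ge5$. It has $d=1$ and $\gamma=\delta=0$. Its weight depends only on the type:

$$w_A=\frac1{|H|}\sum_{\substack{\tau_1\cdots\tau_m=1\\ a(\tau_b)\equiv A_b}}\ \prod_{b=1}^mT(\tau_b,\sigma_b;C_b).$$

If $p$ divides the numerator of some $\sigma_b$, there are no data of type $A$, and we put $w_A=0$.

*Proof of Theorem A.* We have to show that there are $s_A(\lambda)$ data of type $A$. Place the new points at $z_5,\dots,z_m$. Let $f$ be the polynomial in $x$ which defines $\Phi_A$, and put $\zeta=f^{1/(p-1)}$.

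The function $\zeta$ generates $L$ on $\mathbb A^1$, and $\zeta/x$ generates $H^1(X,L)$. We have $(\zeta/x)^p=\zeta f/x^p$. So $F=0$ if and only if $\Phi_A=0$. In this case the regular exact form is $d(\zeta Q)$, where $Q$ is the polynomial part of $f/x^p$.

Its invariant at $z_b$ is at least $1+A_b$ if and only if $Q(z_b)=0$. Now $Q(z_b)$ is the coefficient of $x^{p-1}$ in $f/(x-z_b)$, so

$$\partial\Phi_A/\partial z_b=-e_b\,Q(z_b).$$

If these derivatives vanish for all $b\ge5$, then (1) forces the form to have exactly the type $A$. ∎

**Corollary 4.1.1.** *The Hurwitz curve of tame $G$-covers in characteristic $p$ is at most tamely ramified above every $\lambda_0\ne0,1,\infty$.*

*Proof.* Take $\lambda=\lambda_0+t$. The covers with good reduction are defined over $k((t))$. For a cover with bad reduction, the class $\alpha$ satisfies $\Phi\alpha^{p-1}=1$, where $\Phi$ is a uniformizer by (3). So the auxiliary cover is defined over $k((t^{1/(p-1)}))$.

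The radii are $\rho_b=|t|^{p/((p-1)\sigma_b)}$, and these exponents have denominators prime to $p$. Hence the patching of Step 2 can be carried out over a tame extension of $k((t))$. ∎

### 4.2 Examples

**Example 4.2.1.** Let $G=S_p$, and let $C_i$ be the class of $m_i$-cycles, where $1<m_i<p$ and $\sum(m_i-1)=2p-2$.

A primitive tail gives a cover of degree $p$ and some genus $g'$, with $\sigma=(p-m_i+2g')/(p-1)$. Since $\sum A_b=2$, the only type which contributes has $A_i=(p-m_i)/(p-1)$ and no new points. The tails are the covers $s=y^p+ay^{m_i}$ with $a\in k^\times$.

Such a cover has a local equation $w^p-w=cs^\sigma$ at infinity, and the local $G$-torsor is determined by $c^{p-1}$. Rescaling $s$ shows that $c^{p-1}$ is a constant times $a^{-p}$. The local torsor has no nontrivial automorphisms. Hence the tail numbers are $1$, and $w_A=1/(p-1)$.

Thus exactly one cover is lost at each zero of $\Phi_A$. Bouw and Osserman [BO] computed the number of connected covers for general $\lambda$. Combining the two results, this number is, for every $\lambda$,

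$$\min_i m_i(p+1-m_i)-p-\begin{cases}1&\text{if }\Phi_A(\lambda)=0,\\0&\text{otherwise.}\end{cases}$$

For $p=5$ and all $m_i=3$ we get $4$ covers, or $3$ if $\lambda$ is supersingular. Counted as $A_5$-covers, these are the numbers $8$ and $6$ of Raynaud's example in [BW].

**Example 4.2.2.** Let $p=7$ and $n=3$. This includes $PSL_2(7)$, $A_7$, $M_{22}$, $M_{23}$ and $M_{24}$. Up to permuting the branch points, there are four types. We list them by $3A$, and write $j$ for the $j$-invariant of $\lambda$.

- For $(1,1,2,2)$ we find $\Phi_A=1+\lambda-\lambda^2$. Its zeros have $j=4$.
- For $(1,1,2,1;1)$ we find $\Phi_A=2(1+\lambda+z)^2-1-\lambda^2-z^2$. It has a double zero in $z$ if and only if $\lambda^2-\lambda+1=0$, that is, $j=0$.
- For $(1,1,1,1;2)$, move the new point to $\infty$ and the branch points to the zeros of $x^4+ax^2+bx+c$. The conditions are $a=b=0$, so $j=6$.
- For $(1,1,1,1;1,1)$, take as branch points $\infty$ and the zeros of $x^3+ax+b$. Then $\Phi_A$ is a quadratic form in the coefficients of $(x-z_5)(x-z_6)$, with determinant $a^3-4b^2$. This vanishes for $j=5$.

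For all these groups and all classes $C_i$, covers can therefore be lost only if $j\in\{0,4,5,6\}$. Only $j=6$ is supersingular. By Example 4.2.1, a cover with group $A_7$ and cycle lengths $(5,5,3,3)$ is lost at each of the two ordinary values of $\lambda$ with $\lambda^2=\lambda+1$.
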